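# Self-consistent crossover from the Josephson effect to bulk flow at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossover from Josephson tunneling to uniform superflow is studied microscopically, for a clean one-dimensional superconductor with a barrier of arbitrary transmission $T_0$ and at any temperature $0<T<T_c$. The self-consistent quasiclassical equations are reduced exactly to one real nonlinear equation with a positive kernel, together with one constraint. It is shown that a connected family of current conserving solutions joins the phase offsets $0$ and $\pi$. These solutions occur in pairs of equal current, which turn into the uniform flow and a soliton when the barrier is removed. The inductance of the barrier is obtained for every $T_0$, in closed form at zero temperature. A weak barrier is found to lower the critical current by an amount proportional to $(1-T_0)^{4/3}$.

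## I. Introduction

The supercurrent through a strong barrier is set by a phase difference, $I=I_C\sin\varphi$. In a perfect wire it is set by a phase gradient and limited by the depairing current $I_B$. A single-channel wire with a barrier of normal transmission $T_0$ passes from one regime to the other as $T_0$ goes from 0 to 1. In between, the gradient in the leads cannot be neglected, and $\varphi$ has to be understood as an offset in the gap function,

$$\Delta(x)\simeq\Delta_q\,e^{i(2qx\pm\varphi/2)},\qquad x\to\pm\infty. \tag{1}$$

Sols and Ferrer [1] described this crossover by solving the Ginzburg-Landau (GL) equation with a delta potential. They found that the two Josephson solutions of equal current evolve into the uniform flow and the soliton of Langer and Ambegaokar [2]. They also showed that a microscopic description must be self-consistent in order to conserve the current. In particular, the usual zero-temperature formula [3]

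$$I=\frac{|e|\Delta_0}{2\hbar}\,\frac{T_0\sin\varphi}{[1-T_0\sin^2(\varphi/2)]^{1/2}} \tag{2}$$

fails in one dimension unless $T_0\ll1$. The self-consistent problem, which they regarded as a demanding numerical task, was left open.

Here we treat that problem analytically, with no expansion in $T_0$ or in $T_c-T$. The exact reduction is derived in Sec. III, and the crossover is established in Sec. IV. In Sec. V we obtain the slope which replaces that of Eq. (2), and the critical current of a weak barrier.

## II. Self-consistency and conservation laws

We set $\hbar=v_F=k_B=1$ and $R=1-T_0$, with $0<T_0<1$ unless otherwise stated. In the Andreev approximation, the Bogoliubov-de Gennes equations take the Eilenberger form [4]. For right-moving electrons at the frequencies $\omega_n=(2n+1)\pi T$, and for $x\neq0$,

$$f'=-2\omega f+2\Delta g,\qquad f^{\dagger\prime}=2\omega f^\dagger-2\bar\Delta g,\qquad g'=\bar\Delta f-\Delta f^\dagger. \tag{3}$$

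Left-moving electrons follow by complex conjugation. We keep the $N$ positive frequencies below the Debye cutoff and write $\langle h\rangle=2\pi T\sum_{n=0}^{N-1}h_n$. The gap and the current are

$$\Delta=\Delta_1+i\Delta_2=\frac\lambda2\langle f+\overline{f^\dagger}\rangle,\qquad I=\frac{2|e|}{\pi}J,\qquad J=\langle{\rm Im}\,g\rangle. \tag{4}$$

Physical solutions have the form $(f,f^\dagger,g)=(2a,2b,1-ab)/(1+ab)$, with $|a|,|b|<1$ and [5]

$$a'=-2\omega a+\Delta-\bar\Delta a^2,\qquad b'=2\omega b-\bar\Delta+\Delta b^2. \tag{5}$$

The barrier imposes Zaitsev's condition [6] on the values at $x=0^\pm$,

$$a_+=\frac{R\,\bar b_+(1+|a_-|^2)+T_0\,a_-(1+\bar a_-\bar b_+)}{R(1+|a_-|^2)+T_0(1+\bar a_-\bar b_+)}, \tag{6}$$

together with the same relation for $b_-$, with $a_-$ and $b_+$ interchanged.

We look for mirror-symmetric solutions, $\Delta(-x)=\bar\Delta(x)$ and $a(-x)=b(x)$, so it is enough to consider $x>0$. Let $\nu_1+i\nu_2=2\bar b/(1+|b|^2)$ at $x=0^+$. With $a_-=b_+$, Eq. (6) becomes

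$$\frac{f-f^\dagger}{2i}=\sigma\equiv\frac{R\,\nu_2}{1-T_0\nu_2^2},\qquad\text{that is,}\qquad a=\frac{b+i\sigma}{1-i\sigma b}. \tag{7}$$

Since $|\sigma|<1$, the inequality $|b|<1$ implies $|a|<1$. The current at the barrier is

$$J=\left\langle\frac{T_0\,\nu_1\nu_2}{1-T_0\nu_2^2}\right\rangle. \tag{8}$$

Self-consistency conserves much more than the current. We borrow the Lax vector of the time-dependent BCS problem [7], with $x$ in the role of time. With ${\bf S}_n=\big(\frac{f+f^\dagger}{2},\frac{f-f^\dagger}{2i},ig\big)$, let

$${\bf K}(x,z)=\frac{(0,0,1)}{\lambda}+\pi T\sum_n\left[\frac{{\bf S}_n}{z-i\omega_n}+\frac{\bar{\bf S}_n}{z+i\omega_n}\right], \tag{9}$$

$$\hat K=\begin{pmatrix}K_2&K_-\\-K_+&-K_2\end{pmatrix},\qquad \hat L=\begin{pmatrix}-\Delta_2&\Delta_1-z\\ \Delta_1+z&\Delta_2\end{pmatrix},\qquad K_\pm=K_3\pm K_1. \tag{10}$$

Equations (3) state that $\hat K'-[\hat L,\hat K]$ has no poles in $z$. What remains is a constant, which vanishes precisely when the gap equation holds. Hence $\hat K'=[\hat L,\hat K]$, and $W=K_1^2+K_2^2-K_3^2$ does not depend on $x$. At large $z$,

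$$W=-\frac1{\lambda^2}+\frac{2J}{\lambda z}+\frac{|\Delta|^2+2\lambda\langle\omega\,{\rm Re}\,g\rangle-\lambda^2J^2}{\lambda^2z^2}+\dots \tag{11}$$

Current conservation is the first of these laws.

The uniform flow has $g=(\omega+iq)/\Omega$, with $\Omega_n=[(\omega_n+iq)^2+\Delta_q^2]^{1/2}$, ${\rm Re}\,\Omega_n>0$ and $\langle{\rm Re}\,\Omega^{-1}\rangle=1/\lambda$. For it, ${\bf K}=X\cdot(\Delta_1,\Delta_2,z-q)$ and $W=\kappa^2X^2$, where

$$X(z)=\pi T\sum_n\left[\frac{\Omega_n^{-1}}{z-i\omega_n}+\frac{\bar\Omega_n^{-1}}{z+i\omega_n}\right],\qquad\kappa(z)=[\Delta_q^2-(z-q)^2]^{1/2}. \tag{12}$$

We take ${\rm Re}\,\kappa>0$ off the continuum $\Gamma=\{E\ \text{real}:|E-q|>\Delta_q\}$. Then $\kappa X$ has residue $\pi T$ at $i\omega_n$ and tends to $-i/\lambda$ at infinity in the upper half plane. For real $E$,

$$X(E)=\left\langle{\rm Re}\,\Omega^{-1}\,\frac{E+\eta}{E^2+\omega^2}\right\rangle,\qquad\eta_n=\frac{q\,\omega_n^2}{({\rm Re}\,\Omega_n)^2}. \tag{13}$$

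Because ${\rm Re}\,\Omega_n>\omega_n$, the real zeros of $X$ lie in $(-q,0)$ when $q>0$. When $q=0$, the only one is $E=0$.

At the edges of the gap, $X_\pm\equiv X(q\pm\Delta_q)=B\pm\Delta_qA$, with $A=\langle{\rm Re}\,\Omega^{-3}\rangle$ and $B=\langle{\rm Re}\,[i(\omega+iq)\Omega^{-3}]\rangle$. Differentiation of the gap equation and of $J$ gives

$$\frac{d\Delta_q}{dq}=-\frac{B}{\Delta_qA},\qquad\frac{dJ}{dq}=-\frac{X_+X_-}{A}. \tag{14}$$

We follow the flow from $q=0$, where $X_-<0<X_+$. While $X_-<0$, we have $A>0$, $dJ/dq>0$, $|d\Delta_q/dq|<1$ and $q<\Delta_q$, so that $\Delta_0/2<\Delta_q\le\Delta_0+q$. Moreover, the inequality $|\Omega_n|\ge\max(\omega_n,\sqrt{2\omega_nq})$, used in the gap equation, bounds $q$ uniformly in the cutoff at fixed $T$ and $T_c$. The branch therefore reaches a first point $q_B$ at which $X_-=0$ and $dJ/dq=0$. This defines the depairing current $I_B$.

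We shall need $X$ to have a single real zero. For an infinite cutoff, we insert

$$\frac1{\kappa(z)}=\frac2\pi\int_{\Delta_q}^\infty\frac{u\,du}{[u^2-(z-q)^2]\sqrt{u^2-\Delta_q^2}}$$

in Eq. (12) and sum over frequencies. This gives $X(E)=\frac12\int_{\Delta_q}^\infty du\,(t[q-u,E]-t[q+u,E])/\sqrt{u^2-\Delta_q^2}$, where $t[\cdot,\cdot]$ is the divided difference of $\tanh(E/2T)$. Equivalently,

$$X(E)\cosh\frac E{2T}=\frac1{8T}\int_{-1}^1ds\,e^{(E-q)s/2T}h(s), \tag{15}$$

$$h(s)=\int_{\Delta_q}^\infty\frac{du}{\sqrt{u^2-\Delta_q^2}}\left[\frac{e^{us/2T}}{\cosh\frac{u-q}{2T}}-\frac{e^{-us/2T}}{\cosh\frac{u+q}{2T}}\right].$$

The function $h$ increases from $-\infty$ to $+\infty$ and vanishes at one point $s_0$. After multiplication by $e^{-(E-q)s_0/2T}$, Eq. (15) has a positive derivative in $E$. Thus $X$ has exactly one real zero, which is simple.

The sum (12) and its derivative converge uniformly on the compact range of $(E,q,\Delta_q)$ found above. The same property therefore holds for every sufficiently high cutoff, and this is all that we require of $N$. We call the zero $E_0=-\epsilon_0$. It lies inside the gap for $q<q_B$ and reaches the lower edge at $q_B$. On $\Gamma$, the sign of $X$ is that of $E-q$.

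## III. Exact reduction of the barrier problem

The unknowns are real numbers $y_n\ge0$, a momentum $0\le q<q_B$, and an energy $\epsilon_0\le\epsilon\le\Delta_q-q$. We define

$$\sigma(y)=\frac{R\tanh y}{1-T_0\tanh^2y},\qquad Y(z)=\left\langle\frac{\sigma(y)\,z}{z^2+\omega^2}\right\rangle,\qquad\Lambda(E)=|X(E)|\sqrt{(E-q)^2-\Delta_q^2}, \tag{16}$$

and consider the equations

$$y_n=F_n\equiv\frac14\ln\frac{[(\Delta_q+q)^2+\omega_n^2][(\Delta_q-q)^2+\omega_n^2]}{(\epsilon^2+\omega_n^2)^2}+\frac1\pi\int_\Gamma\frac{E\,dE}{E^2+\omega_n^2}\arctan\frac{Y(E)}{\Lambda(E)}, \tag{17}$$

$$Y(\epsilon)=Z\equiv\kappa(-\epsilon)\,|X(-\epsilon)|. \tag{18}$$

*Every root of Eqs. (17) and (18) yields an exact self-consistent solution on the whole wire, which approaches the form (1) exponentially. Its current is that of the uniform flow with momentum $q$, and its offset is*

$$\varphi=2\vartheta+\frac1\pi\int_0^\infty ds\left[\ln\Big(1+\frac{Y^2}{\Lambda^2}\Big)\right]_{E=q-\Delta_q\cosh s}^{E=q+\Delta_q\cosh s},\qquad\vartheta=\arccos\frac{q+\epsilon}{\Delta_q}. \tag{19}$$

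The root $y=0$, $q=0$, $\epsilon=\Delta_0$ is the uniform ground state. Every other root has all $y_n>0$ and $\epsilon<\Delta_q-q$, and for these the proof has four steps. The idea is that Eq. (7) fixes one component of the Lax vector, $K_2=Y$, and that this component determines the phase of the Weyl function on the real axis.

**Values at the barrier.** Let $\xi(E)=\pi/2+\arctan(Y/\Lambda)$ on $\Gamma$. In the gap, let $\xi=0$ for $E<-\epsilon$ and $\xi=\pi$ for $E>-\epsilon$. Since $Y$ has the sign of $E$, the function $\xi$ is Hölder continuous except for its jump at $-\epsilon$. For ${\rm Im}\,z>0$, we use the exponential representation [8]

$$m(z)=i\exp\left[\frac1\pi\int_{-\infty}^\infty\frac{\xi(E)-\pi/2}{E-z}\,dE\right]. \tag{20}$$

The argument of $m$ is the Poisson integral of $\xi$, so ${\rm Im}\,m>0$. Also, $m\to i$ at infinity. On the real axis $m$ is continuous and nonzero, apart from a simple pole at $-\epsilon$. Equation (17) states that $\ln|m(i\omega_n)|=y_n$. We now set

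$$K_2=Y,\qquad K_+=-(\kappa X+Y)/m,\qquad K_-=(\kappa X-Y)\,m. \tag{21}$$

On $\Gamma$ we have $\kappa X=-i\Lambda$, and $-Y\pm i\Lambda$ has argument $\pm\xi$, so $K_\pm$ are real there. They are also real in the gap, where Eq. (18) cancels the pole of $K_-$ at $-\epsilon$. Both tend to $1/\lambda$ at infinity. By Schwarz reflection they are rational functions, and ${\bf K}$ has the form (9). With $m_n=m(i\omega_n)$ and $\sigma_n=\sigma(y_n)$, its residues are given by

$$S_2=\sigma_n,\qquad S_3+S_1=-(1+\sigma_n)/m_n,\qquad S_3-S_1=(1-\sigma_n)\,m_n. \tag{22}$$

These satisfy $S_1^2+S_2^2-S_3^2=1$, and substitution in $b=f^\dagger/(1+g)$ gives $ib_n=(m_n-i)/(m_n+i)$. Hence $|b_n|<1$ and

$$\nu_2=\frac{|m_n|^2-1}{|m_n|^2+1}=\tanh y_n.$$

The barrier condition (7) is thus satisfied. Equation (21) also gives $W=\kappa^2X^2$, so $J$ has its bulk value. Finally, the vector $(m,1)$ is an eigenvector of $\hat K$ with eigenvalue $\kappa X$.

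**Continuation into the lead.** Equations (3) and (4) form a closed system of ordinary differential equations, which we solve for $x>0$ with the initial values (22). We must show that the solution is global and physical. Let $\psi'=\hat L\psi$, with $\psi(0,z)=(m,1)/(m+i)$. The relation $\hat K\psi=\kappa X\psi$ is preserved in $x$. The combinations $u,v=\psi_1\pm i\psi_2$ obey the Andreev equations, and $\rho=|u|^2-|v|^2$ obeys a simple balance:

$$u'=izu+i\Delta v,\qquad v'=-izv-i\bar\Delta u,\qquad\rho'=-2\,{\rm Im}\,z\,(|u|^2+|v|^2). \tag{23}$$

For real $z$, $\rho$ is constant and nonnegative, so $u\ne0$ and $|v/u|\le1$. For large $z$, the eigenvalue relation gives $v/u\to0$, uniformly on compact intervals of $x$. By the argument principle, the number of zeros of $u$ in the upper half plane cannot change with $x$, and there are none at $x=0$. The maximum principle then gives $|v/u|<1$ for ${\rm Im}\,z>0$.

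Comparison of Eqs. (5) and (23) shows that $ib_n=v/u$ at $z=i\omega_n$, so $|b_n(x)|<1$. The inequality $|a_n|<1$ also persists, because $(|a|^2)'=-4\omega$ whenever $|a|=1$. Therefore ${\rm Re}\,g_n>0$, and the third term of Eq. (11) bounds $|\Delta(x)|$. The system (3) is then linear with bounded coefficients, and the solution exists for all $x>0$.

**Approach to the uniform flow.** For ${\rm Im}\,z>0$, Eq. (23) gives $0\le\rho(x)\le\rho(0)e^{-2x\,{\rm Im}\,z}$ and

$$\int_x^\infty(|u|^2+|v|^2)\,dx=\frac{\rho(x)}{2\,{\rm Im}\,z}.$$

Since $\hat L$ is bounded, $\psi$ decays exponentially, locally uniformly in $z$. Near $E_0$, the initial vector is analytic and $\rho(0)=O({\rm Im}\,z)$. By Fatou's lemma, $\psi(x,E_0)$ is square integrable, and hence tends to zero.

We now expand the rational function ${\bf K}/X$ in partial fractions,

$${\bf K}(x,z)/X(z)=(\Delta_1,\Delta_2,z-q)+{\bf P}(x,z). \tag{24}$$

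Here ${\bf P}$ is the sum of the principal parts at the zeros of $X$. The constant $-q$ is the same as in the uniform flow because $J$ is the same.

Near a zero with ${\rm Im}\,z\ge0$, we complete $\psi$ to a basis of solutions which is analytic in $z$ and has unit determinant. In this basis $\hat K$ is independent of $x$ and triangular, with diagonal $\pm\kappa X$. Only the off-diagonal element contributes to the principal part of $\hat K/X$, and it multiplies a matrix quadratic in $\psi$. The contributions of the complex zeros therefore decay exponentially. The contribution of the simple zero $E_0$ is integrable in $x$ and tends to zero.

The equation of motion $(K_1+iK_2)'=2iz(K_1+iK_2)-2i\Delta K_3$, divided by $X$ and taken at $z\to\infty$, gives

$$\Delta'-2iq\Delta=2i\lim_{z\to\infty}z\,(P_1+iP_2).$$

The right side is integrable, so $e^{-2iqx}\Delta(x)$ converges. The limit has modulus $\Delta_q$, because $W/X^2=\kappa^2$. Since $E_0$ lies inside the gap of the limiting flow, the square integrable solution $\psi(x,E_0)$ also decays exponentially, and so does ${\bf P}$. Reflection to $x<0$ completes the solution.

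**The offset.** We write $z=q-\Delta_q\cos\tau$ and $\kappa=\Delta_q\sin\tau$, with $0\le{\rm Re}\,\tau\le\pi$. We normalize the decaying solution as a Jost solution,

$$u,v\simeq\exp[-\kappa x\pm i(2qx+\varphi/2-\tau)/2],\qquad x\to\infty. \tag{25}$$

It is analytic in the strip, continuous up to its boundary, and has $\psi$ real for real $\tau$. At $x=0$ we have $\psi_1/\psi_2=m$, so $\psi_1\psi_2$ has a single zero, at $\tau=\vartheta$. Thus $r(\tau)=2\psi_1\psi_2/\sin(\vartheta-\tau)$ has no zeros or poles in the strip. At high energy Eq. (25) holds down to $x=0$, so $r\to e^{\pm i(\varphi/2-\vartheta)}$ as ${\rm Im}\,\tau\to\pm\infty$. The Cauchy-Riemann equations for $\ln r$, integrated over the strip, give

$$\varphi-2\vartheta=\frac2\pi\int_0^\infty ds\,\ln\left|\frac{r(\pi+is)}{r(is)}\right|\pmod{2\pi}.$$

On both boundaries, conservation of $\rho$ gives $4|\psi_1\psi_2|\sin\xi=2\sinh s$, and $|\sin(\vartheta-\tau)|$ takes the same value. Since $\sin^{-2}\xi=1+Y^2/\Lambda^2$, Eq. (19) follows.

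## IV. The crossover at arbitrary transmission

We now show that Eqs. (17) and (18) have the roots needed to describe the whole crossover.

*For every $0<T<T_c$ and $0<T_0<1$, a connected family of self-consistent solutions joins the currentless states $\varphi=0$ and $\varphi=\pi$. Every intermediate offset occurs. The largest current $I_C$ of the family satisfies $0<I_C<I_B$. Each current $0<I<I_C$ is carried by at least two solutions, a degenerate root being counted twice.*

With $t=\tanh y$, one finds

$$\sigma'(y)=\frac{R(1-t^2)(1+T_0t^2)}{(1-T_0t^2)^2}=1-\frac{R^2t^2+T_0(1-t^2)^2}{(1-T_0t^2)^2}. \tag{26}$$

Thus $\sigma$ is increasing and strictly shortens distances, even at $T_0=0$. The map $F$ is nonnegative and increasing in $y$, and it is strictly positive for $q>0$. Since $\sigma<1$ and $\Lambda\to1/\lambda$ at large $|E|$, we have $F_n<y_{\max}$ with a bound independent of $T_0$. The map is continuous in all its arguments, up to and including $q=q_B$.

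Consider first $q=0$. Componentwise, $|F(y)-F(\tilde y)|\le{\cal M}\,|\sigma(y)-\sigma(\tilde y)|$, where

$$({\cal M}h)_n=\frac2\pi\int_{\Delta_0}^\infty\frac{dE}{\Lambda(E)}\,\frac{E}{E^2+\omega_n^2}\left\langle\frac{hE}{E^2+\omega^2}\right\rangle. \tag{27}$$

The matrix ${\cal M}$ is symmetric and positive semidefinite, with positive entries. For $h=\Omega^{-1}$ the bracket equals $X(E)$, and the integral gives ${\cal M}\Omega^{-1}=\Omega^{-1}$. Its spectrum therefore lies in $[0,1]$. If $y$ and $\tilde y$ both solve Eq. (17), then

$$\langle\Omega^{-1}|y-\tilde y|\rangle\le\langle\Omega^{-1}|\sigma(y)-\sigma(\tilde y)|\rangle,$$

which forces $y=\tilde y$. At $q=0$, Eq. (17) thus has at most one solution for each $\epsilon$.

For a wall, $T_0=0$, the solution is the uniform gap $\Delta_0e^{i\vartheta}$ on $x>0$. It has

$$\tanh y^w_n=\frac{\Delta_0\sin\vartheta}{\Omega_n},\qquad Y=X\Delta_0\sin\vartheta,\qquad m=-\frac{\kappa+\Delta_0\sin\vartheta}{z+\Delta_0\cos\vartheta}.$$

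This $m$ has boundary argument $\xi$ and satisfies $|m_n|=e^{y_n^w}$, which verifies Eq. (17). It also gives $Y(\epsilon)=Z$ for every $\epsilon$. For $T_0>0$ we have $\sigma(y)<\tanh y$ when $y>0$, so $F$ maps the box $0\le y\le y^w$ into itself and has its fixed point there. Consequently, *the solution of Eq. (17) at $q=0$ has $Y(\epsilon)<Z$ for all $0<\epsilon<\Delta_0$.*

We next write $\epsilon=(1-p)(\Delta_q-q)+p\,\epsilon_0$, with $0\le p\le1$. Then $Z$ vanishes for $p=0$, for $p=1$ and for $q=q_B$, and is positive otherwise. Let $\Pi$ be the nearest-point projection onto $[0,q_B]$, and consider

$$(y,q)\mapsto\big(F,\ \Pi\,[\,q+\Delta_0(Z-Y(\epsilon))\,]\big) \tag{28}$$

on $[0,y_{\max}]^N\times[0,q_B]$. Its fixed points are as follows.

- There are none with $q=q_B$, where $Y(\epsilon)>0=Z$.
- There are none with $q=0$ and $0<p<1$, where $Y(\epsilon)<Z$.
- Those with $p=0$ or $p=1$ have $q=0$, since otherwise $Y(\epsilon)>0=Z$. They satisfy $Y(\epsilon)=Z=0$, and Eq. (19) gives $\varphi=0$ and $\varphi=\pi$, respectively.

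Every fixed point is therefore a root of Eqs. (17) and (18).

Browder's theorem [9] states that, for a continuous family of self-maps of a compact convex subset of $\mathbb R^k$ indexed by a closed interval, some connected component of the set of fixed points meets both ends of the interval. This component is the required family. The offset (19) is continuous on it and takes every value in $[0,\pi]$. The family is compact, avoids $q_B$, and has $q>0$ for $0<p<1$. Hence $0<I_C<I_B$, and every smaller current occurs.

To see that the solutions come in pairs, we fix $0<q<q_B$ and consider the vector $(y-F,\,Y(\epsilon)-Z)$ on the box $[0,y_{\max}]^N\times[\epsilon_0,\Delta_q-q]$. The component $y_n-F_n$ is negative at $y_n=0$ and positive at $y_n=y_{\max}$. On both faces in $\epsilon$, the last component is positive unless $y=0$. It can therefore be deformed into the constant 1 without creating a zero on the boundary. The Brouwer degree vanishes, and a root with nonzero Jacobian cannot be the only one. This completes the proof.

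Distinct partners can be located by applying Browder's theorem separately to $[0,\frac12]$ and $[\frac12,1]$. If all roots with $p=\frac12$ have momentum greater than some $q>0$, then this $q$ occurs once with $p<\frac12$ and once with $p>\frac12$. In particular, every sufficiently small current is carried by two distinct solutions.

We turn to the two limits. As $T_0\to0$, Eq. (8) gives $J=O(T_0)$, so $q\to0$ for all roots. By uniqueness, every limit of roots is a wall solution, with $\varphi=2\vartheta$ and $\nu_1+i\nu_2=\Delta_0e^{i\vartheta}/\Omega$. Thus, uniformly along the family,

$$I=\frac{|e|T_0}{\pi}\left\langle\frac{\Delta_0^2}{\Omega^2}\right\rangle\sin\varphi+o(T_0). \tag{29}$$

For an infinite cutoff the coefficient is $\frac12|e|T_0\Delta_0\tanh(\Delta_0/2T)$, the Ambegaokar-Baratoff value [10].

As $T_0\to1$, we have $Y=O(R)$ because $y\le y_{\max}$, and therefore $Z=O(R)$ at every root. Roots with $p=\frac12$ must then have $q\to q_B$, which proves that $I_C\to I_B$. It also shows that any fixed $0<q<q_B$ eventually has two distinct roots, one with $p\to0$ and one with $p\to1$. For both, Eq. (20) gives $m\to-\kappa/(z+\epsilon)$.

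For $p\to0$, these are the barrier values of the uniform flow $\Delta_qe^{2iqx}$, and $\varphi\to0$. For $p\to1$, they are the values at $x=0$ of

$$\Delta(x)=e^{2iqx}\,[\,q+\epsilon_0+i\kappa_0\tanh\kappa_0x\,],\qquad{\bf P}=\frac{\kappa_0^2\,(\cos2qx,\ \sin2qx,\ -1)}{2(z+\epsilon_0)\cosh^2\kappa_0x}, \tag{30}$$

with $\kappa_0=\kappa(E_0)$. Substitution in Eq. (24) shows that this solves $\hat K'=[\hat L,\hat K]$. Its offset is $2\arccos[(q+\epsilon_0)/\Delta_q]$. By continuous dependence on the initial values, the profiles converge locally uniformly. *At every temperature, a pair of solutions with equal current thus turns into the uniform flow and the soliton (30) as the barrier is removed.*

The soliton (30) and the condition $X(E_0)=0$ were obtained for the wire without a barrier by Zharov *et al.* [11]. The profile is the twisted kink found earlier in field theory by Shei [12]. The uniform flow has been studied by Bagwell and by Wei and Goldbart [13].

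For the GL or Gross-Pitaevskii equation, the delta potential was also solved by Hakim [14]. Pairs of solutions for general repulsive obstacles were constructed, under conditions on the obstacle and the velocity, by Mariş and by Arcoya, López-Martínez and Martínez-Teruel [15]. Those works rely on a local equation for the amplitude, which is not available away from $T_c$.

Self-consistent microscopic junctions have been computed numerically by several groups [16]. Osin and Fominov [17] obtained analytical results at all temperatures for dirty junctions, to second order in the barrier conductance. To our knowledge, neither an exact reduction nor a proof of the crossover was available at arbitrary transmission and temperature.

## V. Inductance of the barrier. Critical current for weak scattering

Near $p=0$, the quantities $q$, $\vartheta$ and $y$ are small. The first term of Eq. (17) is $q\Delta_0/\Omega^2+O(q^2+\vartheta^2)$, and the second is $R{\cal M}y$ to leading order. Equation (18) becomes $\vartheta\,\Delta_0A\simeq R\langle y/\Omega^2\rangle$. Since $R{\cal M}$ has norm $R<1$, it follows that $y$ and $\vartheta$ are $O(q)$. At this order the two edges cancel in the integral of Eq. (19). Using $J\simeq\Delta_0^2Aq$, we obtain

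$$\lim_{J\to0}\frac\varphi J=\frac{2R}{\Delta_0^2A^2}\,\big\langle\Omega^{-2}(1-R{\cal M})^{-1}\Omega^{-2}\big\rangle, \tag{31}$$

with all quantities taken at $q=0$. The spectrum of ${\cal M}$ lies in $[0,1]$, and $\Omega^{-1}$ has eigenvalue 1. Therefore

$$\lim_{J\to0}\frac\varphi J=c\,(1-T_0)\,\frac{2}{T_0\Delta_0^2\langle\Omega^{-2}\rangle},\qquad1\le c\le\frac{\langle\Omega^{-2}\rangle\langle\Omega^{-4}\rangle}{\langle\Omega^{-3}\rangle^2}. \tag{32}$$

The last fraction in the first relation is the result for a rigid gap. Self-consistency thus multiplies the inductance by $c\,(1-T_0)$, which produces the ratio $(1-T_0)/T_0$ of Landauer's resistance formula [18].

For an infinite cutoff and $T\to0$, Eq. (31) can be evaluated in closed form. Let $\omega=\Delta_0\sinh t$ and $E=\Delta_0\cosh s$. Then $\Lambda=s$, $J=q$ and $\varphi=2Y(s=0)$. With $y$ and $Y$ extended as even functions, the linearized equations are

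$$Y(s)=\frac R2\int_{-\infty}^\infty\frac{y(t)\,dt}{\cosh(s-t)},\qquad y(t)=\frac{q}{\Delta_0\cosh^2t}+\frac1\pi\,{\rm P}\!\!\int_{-\infty}^\infty\frac{Y(s)}s\tanh(s-t)\,ds. \tag{33}$$

Let $V(k)=\int Y(s)\sin(ks)\,ds/s$, so that $V'$ is the Fourier transform of $Y$. The second equation gives the transform of $y$ as $(V+\pi kq/\Delta_0)/\sinh(\pi k/2)$. The first then becomes

$$V'=\frac{\pi R\,(V+\pi kq/\Delta_0)}{\sinh\pi k}.$$

In the variable $w=\tanh(\pi k/2)$, this is $w\,dV/dw=R\,[V+(2q/\Delta_0)\,{\rm artanh}\,w]$. The homogeneous solution $w^R$ is excluded because $V'$ is bounded. Hence

$$V=\frac{2qR}{\Delta_0}\sum_{j\ge0}\frac{w^{2j+1}}{(2j+1)(2j+1-R)}.$$

Since $Y(0)=V(w=1)/\pi$, the slope in physical units is

$$\left.\frac{dI}{d\varphi}\right|_{\varphi=0}=\frac{|e|\Delta_0/\hbar}{\Psi(1/2)-\Psi(T_0/2)}, \tag{34}$$

where $\Psi$ is the digamma function. For small $T_0$ this agrees with the slope $|e|\Delta_0T_0/2\hbar$ of Eq. (2). At $T_0=\frac12$ the denominator is $\pi/2+\ln2$, whereas Eq. (2) would give 4. As $T_0\to1$ the slope diverges, as it must for a uniform flow with zero offset. The factor $c$ in Eq. (32) takes the limiting values $1$ and $\pi^2/8$ at $T_0=0$ and $T_0=1$.

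We finally compute $I_C$ for $R\to0$ at fixed $T>0$. Let $\delta=\Delta_q-q-\epsilon_0$, which vanishes at $q_B$, and let $X'=X'(E_0)$. For small $\delta$,

$$Z\simeq X'(2\Delta_q\delta^3p)^{1/2}(1-p),$$

which is largest at $p=\frac13$. The integral in Eq. (17) tends to zero with $R$. Thus $\sigma_n\simeq R\sinh y_n\cosh y_n\simeq Rq\Delta_q/|\Omega_n|^2$, and $Y(\epsilon)\simeq RY_1$, with

$$Y_1=\left\langle\frac{q\Delta_q(\Delta_q-q)}{|\Omega|^2\,[(\Delta_q-q)^2+\omega^2]}\right\rangle_{q=q_B}.$$

The family has to cross $p=\frac13$. To leading order, its smallest $\delta$ therefore satisfies $X'(8\Delta_q\delta^3/27)^{1/2}=RY_1$.

It remains to relate $\delta$ to the current. Along the uniform branch, $\kappa\,\partial_q(\kappa X)$ is a rational function of $z$. It has no poles, because the residues of $\kappa X$ are fixed, and by Eq. (11) it equals $dJ/dq$. At $z=E_0$ this gives $dE_0/dq=-(dJ/dq)/(\kappa_0^2X')$.

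Near $q_B$, Eq. (14) gives $dJ/dq\simeq2\Delta_qX'\delta$ and $d\Delta_q/dq\to-1$, while $\kappa_0^2\simeq2\Delta_q\delta$. It follows that $dE_0/dq\to-1$ and $d\delta/dq\to-3$, so that $J(q_B)-J(q)\simeq\Delta_qX'\delta^2/3$. We conclude that

$$I_B-I_C\simeq\frac{3|e|}{2\pi}\left(\frac{\Delta_q}{X'}\right)^{1/3}\big[(1-T_0)\,Y_1\big]^{4/3}, \tag{35}$$

with the coefficient evaluated at $q_B$. This limit is not claimed to be uniform as $T\to0$.

## VI. Conclusions

We have reduced the self-consistent problem of a barrier in a clean single-channel superconductor to Eqs. (17) and (18), at any transmission and any temperature $0<T<T_c$. Their roots give exact solutions which conserve the current and cover all phase offsets. The crossover found by Sols and Ferrer within GL theory, in which Josephson pairs become a uniform flow and a soliton, has thereby been established in the microscopic theory. The same equations give the inductance (31), its zero-temperature form (34), and the critical current (35).

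The results hold in the Andreev approximation, with a sufficiently high frequency cutoff. We have not shown that there are exactly two solutions at each current, nor have we studied their stability. The current $I_C$ refers to the mirror-symmetric family connected to the ground state, and solutions of other types have not been excluded.
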